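\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{{\bf g}}
\newcommand{\bt}{\boldsymbol{\tau}}
\begin{document}

\title{\bf How much roughness can crack front waves produce?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchaud, Bouchaud, Fisher, Ramanathan and Rice attributed the roughness exponent $\zeta\simeq0.5$ of fracture surfaces to diffusively broadened corrugation waves, using a propagator of undetermined amplitude. We derive a wave mediated roughness, with all its constants, from three-dimensional elastodynamics. The wave involved is the planar front wave, which marks the surface as soon as the loading has a Mode III component. We obtain its polarization and damping at any sub-Rayleigh crack speed, and find that the coupling which writes the wave on the surface also attenuates it. For slow cracks the exponent $1/2$ therefore holds only up to an explicit crossover length, and the roughness stays below a logarithmic ceiling that depends neither on the amount of Mode III nor on the other losses. When these losses are absent the ceiling is reached, so that the limit of vanishing speed differs from the quasi-static theory by a finite amount. At all but isolated higher speeds, either a similar ceiling holds or, in the absence of other losses, an arbitrarily weak Mode III makes the front unstable.
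\end{abstract}

\section{Introduction}

\subsection{Experiments and line models}

Height differences on a fracture surface often grow with distance as $\delta h\sim r^\zeta$, with $\zeta\simeq0.8$ at large scales and $\zeta\simeq0.5$ at smaller ones \cite{Daguier}. Quasi-static elasticity accounts for neither value. With short range disorder it gives a roughness that is only logarithmic \cite{LB,REF}.

\subsection{Crack front waves}

Inertia allows in-plane distortions to travel along a moving front \cite{MR,RF}. If these waves are damped diffusively, they give the {\it front} a roughness exponent $1/2$ \cite{RF}, but in pure tension they leave no trace on the {\it surface}. Bouchaud {\it et al.} \cite{BBFRR} therefore turned to out-of-plane corrugation waves, whose existence they took from an unpublished calculation. They found $\zeta=1/2$ and
\be
\delta h^2\sim\Delta\,\frac{c_s^2\,r}{DV},\label{old}
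\ee
where $\Delta$ is the strength of the disorder, $c_s$ the shear wave speed, $V$ the crack speed and $D$ the diffusion constant of the waves.

Later work has cast doubt on the starting point. In a numerical study based on the perturbation theory of \cite{WM}, Willis, Movchan and Movchan \cite{WMM} found a corrugation wave only above about $0.6$ of the Rayleigh speed $c_R$, and it was attenuated. Adda-Bedia {\it et al.} \cite{AABK} found no undamped corrugation unless a macroscopic length is brought in.

A different route was opened by the phase-field simulations of Das, Lubomirsky and Bouchbinder \cite{DLB}. Corrugations died out in pure tension, but with $3\%$ of Mode III they persisted and travelled together with the planar wave. That Mode III turns in-plane undulations into out-of-plane ones is well known for quasi-static cracks \cite{GR,LKL,LL,LP}. For moving cracks a mixed mode dispersion relation was written in \cite{WMM}, but it was not solved, and it omits the tractions induced on the crack faces. As far as we know, the polarization and damping of the coupled wave, and the roughness that it produces, have not been calculated.

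\subsection{Aim of this paper}

We calculate these three quantities. Let $\kappa=K_{III}/K_I$ be small. Our main result is that the waves contribute to the spectrum of surface heights along the front a term
\be
S_w(q)=\frac{Z\Delta}{2\chi|q|}\;\frac{\Gamma_\kappa}{\Gamma_\kappa+\Gamma_0}.\label{main}
\ee
Here $\Gamma_\kappa\propto\kappa^2\chi|q|$ is a damping rate caused by the corrugation itself, and $\Gamma_0$ is the rate due to all other losses. The numbers $Z\in(0,1)$ and $\chi$ are given by quadratures and depend only on $V/c_s$ and Poisson's ratio. For slow cracks we show that the front is stable, that $\chi=1+O(\sqrt{V/c_s})$, and that the rest of the spectrum is the quasi-static one.

With $\Gamma_0=Dq^2$, Eq.~(\ref{main}) gives $\zeta=1/2$ at short distances. But for $\chi>0$ it never exceeds $Z\Delta/2\chi|q|$, which is the spectrum of a logarithmically rough surface. The calculation is linear in the disorder, as is that of \cite{BBFRR}. We have not determined the sign of $\chi$ for fast cracks.

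\section{Crack front dynamics}

\subsection{Model and notations}

The solid is isotropic, with Poisson's ratio $0<\nu<1/2$. We take its shear modulus and density, and hence $c_s$, equal to one, and call $c_d$ the dilatational wave speed. The axis $x$ lies along the front, $y$ is normal to the crack and $z$ is the direction of growth. We set $X=z-Vt$, with $0<V<c_R$.

The unperturbed crack occupies $X<0$, $y=0$. Its field is the pure square root field, with $\sigma_{yy}=K_I/\sqrt{2\pi X}$ and $\sigma_{xy}=K_{III}/\sqrt{2\pi X}$ ahead of the front. This is appropriate for wavelengths much smaller than the sample. The energy release rate is \cite{Freund} $G=\frac12(A_1K_I^2+A_2K_{II}^2+A_3K_{III}^2)$, where
\be
A_1=\frac{\alpha V^2}{R_0},\quad A_2=\frac{\beta V^2}{R_0},\quad A_3=\frac1\beta,\quad R_0=4\alpha\beta-(1+\beta^2)^2 ,
\ee
$\alpha^2=1-V^2/c_d^2$ and $\beta^2=1-V^2$.

The perturbed front lies at $X=f(x,t)$ on the surface $y=h(x,z)$. It obeys Griffith's criterion and the principle of local symmetry:
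\be
\frac{\delta G}{G}=\eta+b\,\partial_tf,\qquad \frac{K_{II}}{K_I}=\eta_b .\label{laws}
\ee
The field $\eta$ is the relative fluctuation of the fracture energy, and $\eta_b$ is the random tendency to bend used in \cite{BBFRR}. The small coefficient $b\ge0$ represents other losses. A rate dependent fracture energy contributes a constant to $b$. Diffusive broadening, which we treat phenomenologically as in \cite{BBFRR}, is represented by a part proportional to $|q|$.

We consider perturbations proportional to $e^{iqx+pt}$ with $q>0$ and ${\rm Re}\,p>0$, and obtain real frequencies, $p=-i\omega$, as boundary values. From now on $f$ and $h$ are the amplitudes at the front. The surface is frozen once formed, so its height at $X$ is $he^{\lambda X}$, with $\lambda=p/V$.

The next three subsections solve this problem by the Wiener--Hopf method, following the general lines of \cite{WM,MW}. We give the whole derivation because we need the face tractions explicitly.

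\subsection{The elastic half-space}

We transform with $\int dX\,e^{-sX}$. Functions supported in $X>0$ are analytic for ${\rm Re}\,s\ge0$ and will be called plus functions. Those supported in $X<0$ are minus functions. Ordering in-plane components as $(z,x)$, let
\[
\g=(s,iq),\quad \g^\perp=(-iq,s),\quad k^2=q^2-s^2,\quad \Omega=p-Vs,\quad \gamma_c^2=k^2+\Omega^2/c^2 .
\]
The subscripts $s,d,R$ stand for $c=1,c_d,c_R$. Superposing the waves $e^{-\gamma_dy}$ and $e^{-\gamma_sy}$ gives the classical relations between the displacement ${\bf u}$ and the traction $\tau_i=\sigma_{iy}$ on $y=0^+$:
\be
u_y=-\frac{\tau_y}{L_1}-Y\,\g\cdot\bt,\qquad
\g\cdot{\bf u}=-\frac{\g\cdot\bt}{L_2}-k^2Y\tau_y,\qquad
\g^\perp\!\cdot{\bf u}=-\frac{\g^\perp\!\cdot\bt}{L_3}.\label{lamb}
\ee
With $R=(k^2+\gamma_s^2)^2-4k^2\gamma_d\gamma_s$, the coefficients are
\[
L_1=\frac{R}{\gamma_d\Omega^2},\quad L_2=\frac{R}{\gamma_s\Omega^2},\quad L_3=\gamma_s,\quad Y=\frac{k^2+\gamma_s^2-2\gamma_d\gamma_s}{R}.
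\]

Each ratio $L_j/k$ depends only on $w=\Omega^2/k^2$. It is analytic and nonzero off the half line $w\le-c_R^2$ and grows like $w^{1/2}$. Its phase $\pi\theta_j(c)$ at $w=-c^2+i0$ is given by
\[
\begin{array}{c|cccc}
 & c<c_R & c_R<c<1 & 1<c<c_d & c>c_d\\ \hline
\theta_1&0&1&1-\vartheta&1/2\\
\theta_2&0&1&1/2-\vartheta&1/2\\
\theta_3&0&0&1/2&1/2
\end{array}
\]
where $\pi\vartheta=\arctan[4\hat\gamma/(2-c^2)^2]$ and $\hat\gamma^2=(c^2-1)(1-c^2/c_d^2)$. The phase fixes such a function up to a constant, so $L_j\propto\exp\int\ln\gamma_c^2\,d\theta_j(c)$.

Now $\gamma_c^2=\alpha_c^2(a_c^++s)(a_c^--s)$, with $\alpha_c^2=1-V^2/c^2$ and
\be
a_c^\pm=m_c\pm d_c,\qquad m_c=\frac{c\sqrt{(c^2-V^2)q^2+p^2}}{c^2-V^2},\qquad d_c=\frac{pV}{c^2-V^2}.
\ee
Both $a_c^\pm$ have positive real parts. Since $L_j\simeq|s|/A_j$ for large imaginary $s$, we have $L_j=L_j^+L_j^-$ with
\be
L_j^+=\exp\!\int\!\ln(a_c^++s)\,d\theta_j,\qquad L_j^-=\frac1{A_j}\exp\!\int\!\ln(a_c^--s)\,d\theta_j .
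\ee
At large $s$, $L_j^+\simeq s^{1/2}(1+\bar a_j/s)$, where $\bar a_j=\int a_c^+d\theta_j$. Differentiating $1/A_j\propto\exp\int\ln\alpha_c^2\,d\theta_j$ with respect to $V$ gives
\be
2\bar a_j-p\,\frac{d\ln A_j}{dV}=2\int m_c\,d\theta_j.\label{cancel}
\ee

The function $k^2Y$ also depends only on $w$. It vanishes at infinity, with a pole at $-c_R^2$ and a cut on $[-c_d^2,-1]$. Cauchy's formula gives $Y=\int d\varpi(c)/\gamma_c^2$. The real measure $\varpi$ consists of an atom $c_R(2-c_R^2)/R_0'(c_R)$ at $c_R$ and of the bounded density
\[
\frac{d\varpi}{dc}=-\frac{4c}{\pi}\,\frac{(2-c^2)\hat\gamma}{(2-c^2)^4+16\hat\gamma^2},\qquad 1<c<c_d .
\]
Its total mass is the value of $k^2Y$ at $w=0$, namely $-(1-2\nu)/2$. For a minus function $\psi$, the plus part of $\psi Y$ is the sum of its poles at $s=-a_c^+$:
\be
[\psi Y]_+(s)={\cal I}\Big[\frac{\psi(\cdot)}{s-\cdot}\Big],\qquad
{\cal I}[\psi]\equiv\int\frac{\psi(-a_c^+)}{2\alpha_c^2m_c}\,d\varpi(c).\label{plus}
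\ee
Three such integrals will appear:
\be
J={\cal I}\Big[L_1^-\,\frac{(2-V^2)s+V^2\lambda}{(\lambda-s)^{1/2}}\Big],\qquad
I_l={\cal I}\big[s^lL_2^-(\lambda-s)^{1/2}\big],\quad l=0,1.
\ee

\subsection{The perturbed crack}

We drop a common factor $1/\sqrt2$ from all transforms. The unperturbed tractions are then $\tau_y=K_Is^{-1/2}$ and $\tau_x=K_{III}s^{-1/2}$. Eq.~(\ref{lamb}) at $q=p=0$ and Hooke's law give
\begin{gather*}
u_y=A_1K_I(-s)^{-3/2},\qquad u_z=MK_Is^{-3/2},\qquad u_x=A_3K_{III}(-s)^{-3/2},\\
\sigma_{zz}=\Sigma\tau_y,\qquad \sigma_{xx}=\nu(1+\Sigma)\tau_y,\qquad \sigma_{xz}=-A_3K_{III}(-s)^{-1/2},
\end{gather*}
with $M=(1+\beta^2-2\alpha\beta)/R_0$ and $\Sigma=(\nu+2M)/(1-\nu)$. We also set $\Theta=\Sigma-V^2M$.

Let ${\bf T}$ be the traction on the surface $y=h$, continued smoothly ahead of the front. Expanding about $y=0$ and using the equations of motion, we find to first order
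\be
\delta\tau_i=\delta T_i+\partial_z(h\sigma_{iz})+\partial_x(h\sigma_{ix})-h\,\partial_t^2u_i .\label{expand}
\ee
The last three terms involve the unperturbed field. In them, multiplication by $he^{\lambda X}$ shifts $s$ to $s-\lambda$.

The perturbation splits into a part with the symmetry of Mode I and a part with that of Modes II and III. Behind the front ${\bf T}=0$, so Eq.~(\ref{expand}) gives the tractions there.

\begin{itemize}
\item In the Mode I part, $\delta\tau_y$ is a plus function and $\delta u_y$ a minus function. The in-plane traction vanishes ahead and is known behind:
\be
\g\cdot\delta\bt=-iqhA_3K_{III}\,\frac{(2-V^2)s+V^2\lambda}{(\lambda-s)^{1/2}} .\label{even}
\ee
\item In the shear part, $\delta\tau_{z,x}$ are plus functions and $\delta u_{z,x}$ minus functions. The normal traction vanishes ahead and is known behind:
\be
\delta\tau_y=-\mu_0(\lambda-s)^{1/2},\qquad \mu_0=hV^2A_1K_I .\label{odd}
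\ee
\end{itemize}

Just ahead of the front, $\sqrt{2\pi(X-f)}\,{\bf T}$ is the vector of stress intensity factors in the local frame. With components $(z,x,y)$, the local normal is $(-\partial_zh,-\partial_xh,1)$ and the tangent to the front is $(\partial_xf,1,\partial_xh)$. Eq.~(\ref{expand}) then fixes the large $s$ behavior of the three unknown plus functions:
\begin{align}
\delta\tau_y&\simeq-fK_I\,s^{1/2}+\big[\delta K_I+2iqhK_{III}\big]s^{-1/2},\nonumber\\
\delta\tau_z&\simeq\Theta hK_I\,s^{1/2}+\big[K_{II}+iqfK_{III}+\lambda hK_I\big(\tfrac12(\Sigma+V^2M)-1\big)\big]s^{-1/2},\label{tip}\\
\delta\tau_x&\simeq-fK_{III}\,s^{1/2}+\big[\delta K_{III}+iqhK_I\big(\nu(1+\Sigma)-1\big)\big]s^{-1/2}.\nonumber
\end{align}

\subsection{The stress intensity factors}

For the Mode I part, multiply the first of Eqs.~(\ref{lamb}) by $L_1^-$ and separate plus from minus functions. By Liouville's theorem, $\delta\tau_y/L_1^++[L_1^-Y\g\cdot\delta\bt]_+$ is a constant, which must be $-fK_I$. Comparing the terms in $1/s$ with Eq.~(\ref{tip}) gives
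\be
\delta K_I=-\bar a_1fK_I+iqhK_{III}(A_3J-2).\label{KI}
\ee

For the shear part, let $H=[L_2^-k^2Y(\lambda-s)^{1/2}]_+$. By Eq.~(\ref{plus}), $H=O(1/s)$ and $H(\pm q)=I_1\pm qI_0$. The same argument applied to the other two relations (\ref{lamb}) gives
\begin{align*}
\g\cdot\delta\bt&=L_2^+(P+\mu_0H), & L_2^-\,\g\cdot\delta{\bf u}&=-(P+\mu_0H)+\mu_0L_2^-k^2Y(\lambda-s)^{1/2},\\
i\g^\perp\!\cdot\delta\bt&=L_3^+\hat P, & L_3^-\,i\g^\perp\!\cdot\delta{\bf u}&=-\hat P,
\end{align*}
with linear polynomials $P=P_1s+P_0$ and $\hat P=\hat P_1s+\hat P_0$. The Cartesian components follow from
\[
\delta\tau_z=\frac{s\,\g\cdot\delta\bt-q\,i\g^\perp\!\cdot\delta\bt}{s^2-q^2},\qquad
i\delta\tau_x=\frac{s\,i\g^\perp\!\cdot\delta\bt-q\,\g\cdot\delta\bt}{s^2-q^2},
\]
and likewise for $\delta{\bf u}$. At large $s$,
\begin{align*}
\delta\tau_z&\simeq P_1s^{1/2}+(P_0+\bar a_2P_1-q\hat P_1)s^{-1/2},\\
i\delta\tau_x&\simeq\hat P_1s^{1/2}+(\hat P_0+\bar a_3\hat P_1-qP_1)s^{-1/2},
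\end{align*}
so that $P_1=\Theta hK_I$ and $\hat P_1=-ifK_{III}$.

Two conditions remain: $\delta\bt$ can have no pole at $s=q$, and $\delta{\bf u}$ none at $s=-q$. Define
\[
\rho_\pm=\frac{L_2^\pm(\pm q)}{L_3^\pm(\pm q)},\qquad \rho=\rho_+\rho_-,\qquad \tilde\Theta=\Theta+V^2A_1I_0 .
\]
The conditions read $\rho_+(P+\mu_0H)(q)=\hat P(q)$ and $(P+\mu_0H)(-q)=-\rho_-\hat P(-q)$. Their solution is
\begin{align*}
(1+\rho)(P_0+\mu_0I_1)&=q\big[(1-\rho)\tilde\Theta hK_I+2\rho_-\hat P_1\big],\\
(1+\rho)\hat P_0&=q\big[2\rho_+\tilde\Theta hK_I-(1-\rho)\hat P_1\big].
\end{align*}
Comparison with Eq.~(\ref{tip}) now yields
\be
K_{II}=QhK_I-iqnfK_{III},\qquad
\delta K_{III}=-\Big(\bar a_3+q\frac{\rho-1}{\rho+1}\Big)fK_{III}+iqUhK_I,\label{KII}
\ee
where
\begin{gather}
Q=\lambda\Big(1-\frac{\Sigma+V^2M}{2}\Big)+\Theta\bar a_2+q\tilde\Theta\frac{1-\rho}{1+\rho}-V^2A_1I_1,\label{Q}\\
n=\frac{2\rho_-}{1+\rho},\qquad U=1+\Theta-\nu(1+\Sigma)-\frac{2\rho_+\tilde\Theta}{1+\rho}.
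\end{gather}

\subsection{Equations of motion for the front}

We insert Eqs.~(\ref{KI}) and (\ref{KII}) in $G$, with the $A_j$ evaluated at the local speed $V+\partial_tf$, and use Eq.~(\ref{cancel}). The growth laws (\ref{laws}) become
\be
-(\Phi+bp)f-2iq\kappa W\tilde n\,h=\eta,\qquad -iq\kappa n\,f+Qh=\eta_b .\label{system}
\ee
Here $W=A_1/(A_1+\kappa^2A_3)$, $\tilde n=2-A_3J-A_3U/A_1$, and
\[
\Phi=W\Phi_1+(1-W)\Phi_3,\qquad \Phi_1=2\int m_c\,d\theta_1,\qquad \Phi_3=m_s+2q\frac{\rho-1}{\rho+1}.
\]
Eliminating $f$, we obtain the response of the surface:
\be
h=\frac{(\Phi+bp)\eta_b-iq\kappa n\,\eta}{Q\,{\cal D}},\qquad
{\cal D}=\Phi+bp-2\kappa^2Wq^2\,\frac{n\tilde n}{Q}.\label{resp}
\ee

These expressions can be checked in three ways. First, $\Theta$ and the first coefficient in Eq.~(\ref{Q}) are the functions $\Theta_{13}$ and $-\omega_{13}$ of \cite{WM,WMM}.

Second, the solution gives $\delta u_z\simeq hK_I(V^2A_1M-A_2\Theta)(-s)^{-1/2}$ at large $s$. Because of the identity $A_2\Theta=A_1(1+V^2M)$, this equals $-h\,\partial_yu_z$, as it must for a tip lifted by $h$. The check would fail without the face traction (\ref{odd}).

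Third, let $V\to0$ at fixed $\lambda$. Then $m_c\to q$ and $\rho\to1/(1-\nu)$, so that $\Phi_1=q$, $\Phi_3=q(2+\nu)/(2-\nu)$ and
\be
Q=\frac\lambda2+aq,\quad a=\frac{2-3\nu}{2(2-\nu)},\quad n=\frac2{2-\nu},\quad
\tilde n=n-\frac{1-2\nu}{1-\nu}\sqrt{\frac{q}{2(q+\lambda)}} .\label{static}
\ee
These are the quasi-static kernels of \cite{GR,MGW}. At $\lambda=0$, ${\cal D}$ vanishes for
\[
\kappa^2=\frac{(1-\nu)(2-3\nu)}{3(2-\nu)-4\sqrt2\,(1-2\nu)},
\]
which is the instability threshold of Leblond, Karma and Lazarus \cite{LKL}. We shall stay well below it.

\section{The front wave in Mode I+III}

\subsection{The planar wave}

The function $\Phi_1$ is the kernel of Ramanathan and Fisher \cite{RF}. We need a few of its properties, and verify them here. With $v=\omega/q$,
\[
\Phi_1=q\,\phi(v),\qquad \phi=2\int\psi\,d\theta_1,\qquad \psi(c)=\frac{c\sqrt{c^2-V^2-v^2}}{c^2-V^2}.
\]
A function of $c$ that decreases to zero on $(c_R,\infty)$ has a positive integral against $d\theta_1$, as one sees on integrating by parts. This applies to $\psi-1$ at $v=0$. It applies to $-\partial\psi/\partial(v^2)$ and $-\partial^2\psi/\partial(v^2)^2$ for real $v^2<c_R^2-V^2$, and to $|{\rm Im}\,\psi|$ for $v^2$ non-real or beyond $c_R^2-V^2$. Hence $\phi(0)>1$, $\phi$ is decreasing and concave in $v^2$ up to $c_R^2-V^2$, and ${\rm Im}\,\phi\ne0$ elsewhere. The same argument shows that $\Phi_1/p>0$ at $q=0$.

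At the end point $v^2=c_R^2-V^2$ we have $\phi=-\psi(c_d)+2\int_1^{c_d}\vartheta\,\psi'dc$. Since $0\le\vartheta\le1/2$, this is negative when $\psi$ is monotonic on $[1,c_d]$. Otherwise $\psi$ has a single maximum $\psi_*$ there, $\psi(c_d)>1$, and it is enough that $\psi_*-\psi(1)<1$.\footnote{Put $E=V^2/c_R^2$ and $C=1/c_R^2>1.09$. An interior maximum requires $1/2<E<C/(2C-1)<0.93$. One has $\psi_*=1/(2\sqrt{E(1-E)})$ and $\psi(1)=\sqrt{C(C-1)}/(C-E)$. For $E\le0.85$, $\psi_*<1.41$ and $\psi(1)>0.53$. For $E>0.85$, $\psi_*<1.97$ and $\psi(1)>1$.}

Thus $\Phi_1$ has exactly two zeros in ${\rm Re}\,p\ge0$. They are simple and lie at $\omega=\pm v_fq$, with $0<v_f^2<c_R^2-V^2$. We define the weight of the wave by
\be
\frac1Z=\frac{v_f|\phi'(v_f)|}{2}=v_f^2\int\frac{c\,d\theta_1(c)}{(c^2-V^2)\sqrt{c^2-V^2-v_f^2}} .
\ee
Concavity gives $1/Z>\phi(0)$, and so $0<Z<1$.

\subsection{Polarization and damping}

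For real $\omega$ near $v_fq$, $m_c$ is real and $d_c$ imaginary. Therefore $\rho_-=(A_3/A_2)\rho_+^*$, the star denoting complex conjugation. It follows that $\rho>0$, that $n\neq0$, and that $\Phi$ is {\it exactly real}. Any damping must come from the last two terms of ${\cal D}$. Let us define, at $\omega=v_fq$,
\be
\Pi=\frac{iqn}{Q},\qquad \chi=\frac{2V}{\omega}\,{\rm Im}\,\frac{\tilde n\,Q^*}{n^*}.\label{chi}
\ee
Both are independent of $q$. We assume $\chi\ne0$, which implies $Q\ne0$.

By Eq.~(\ref{system}), the wave moving to the right carries a corrugation $h=\kappa\Pi f$. A rotation by $\pi$ about the $z$ axis preserves the loading and reverses both $x$ and $h$. The wave moving to the left therefore has the same damping and the {\it opposite} corrugation.

To first order in $\kappa^2$ and $b$, Eq.~(\ref{resp}) gives ${\rm Im}\,{\cal D}=-\omega(b+\kappa^2\chi|\Pi|^2/V)$. The simple zero moves off the real axis by $-i\Gamma$, with $\Gamma=-{\rm Im}\,{\cal D}/|\phi'(v_f)|$. Hence
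\be
\Gamma=\Gamma_\kappa+\Gamma_0,\qquad
\Gamma_\kappa=\frac{Zv_f^2}{2}\,\frac{\kappa^2\chi|\Pi|^2}{V}\,|q|\equiv\epsilon_\kappa|q|,\qquad
\Gamma_0=\frac{Zv_f^2}{2}\,b\,|q| .\label{Gamma}
\ee
This holds at any sub-Rayleigh speed.

\subsection{Slow cracks}\label{slow}

We now find the sign of $\chi$ for small $V$, and show that there are no other weakly damped or growing modes. This requires estimates that are uniform in the closed half plane ${\rm Re}\,p\ge0$. By conjugation we may take ${\rm Im}\,p\ge0$, so that $m_c$ lies in the closed first quadrant. Let $\Lambda=q+|p|$ and $\Lambda'=q+|\lambda|$. All constants below depend only on $\nu$.

Consider first $\rho_\pm$. For $c_R\le c\le c_d$, the quantities $q+a_c^\pm$ are of exact order $\Lambda$ and differ from their common value at $V=0$ by $O(V\Lambda)$. The measure $d(\theta_2-\theta_3)$ is carried by this interval and has zero mass. So $\rho_\pm$ are bounded above and below, and $\rho_-=\rho_+/(1-\nu)+O(V)$. At $V=0$,
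\[
\arg\rho_+=-\int(\theta_2-\theta_3)\,\partial_c\arg(q+m_c)\,dc .
\]
Here $|\theta_2-\theta_3|\le1$, while $\arg(q+m_c)$ is monotonic in $c$ and varies by less than $\pi/2$. Thus $\rho$ is never real and negative. By compactness of the set $\Lambda=1$, $1+\rho$ stays away from zero for small $V$.

Next come the face integrals. We claim that, for $c$ and $c'$ in $[c_R,c_d]$,
\be
|a_c^++a_{c'}^-|\asymp|m_c|+|m_{c'}|,\qquad |\lambda+a_c^+|\asymp\Lambda' .\label{cmp}
\ee
For $|p|<q/2$ this is clear, since every $a_c^\pm$ has both modulus and real part of order $q$. For $|p|\ge q/2$, the formula $(\alpha_c^2m_c)^2=q^2+(p^2-V^2q^2)/c^2$ gives $|m_c|+|m_{c'}|\gtrsim\Lambda|c-c'|^{1/2}$. This dominates $|d_c-d_{c'}|\lesssim V\Lambda|c-c'|$, and $m_c$ and $m_{c'}$ cannot cancel because they lie in one quadrant. In this case also $|\lambda|\gg|a_c^+|$, which completes the proof of (\ref{cmp}).

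The same formula shows that $|m_c|\gtrsim\Lambda|c-c_0|^{1/2}$ for some $c_0$ in the interval. In $L_{1,2}^-(-a_c^+)$, the continuous part of $d\theta_j$ then contributes a bounded factor, since $\ln|c'-c_0|$ is integrable against $|d\vartheta(c')|$. The atoms contribute $a_c^++a_R^-$ divided by $(a_c^++a_d^-)^{1/2}$ or by $(a_c^++a_s^-)^{1/2}$. Consequently
\[
\frac{|L_{1,2}^-(-a_c^+)|}{|m_c|}\lesssim\Lambda^{-1/2}|c-c_0|^{-3/4}\quad\mbox{for }1<c<c_d,
\]
and the same ratio is $O(\Lambda^{-1/2})$ at $c=c_R$. Integrating against $|d\varpi|$ and using $V\Lambda'\le\Lambda$, we get
\[
|I_0|\lesssim(\Lambda'/\Lambda)^{1/2},\qquad |I_1|\lesssim(\Lambda\Lambda')^{1/2},\qquad |J|\lesssim(\Lambda/\Lambda')^{1/2}.
\]

Finally, up to $O(V^2)$ we have $\Sigma=\Theta=A_3=1$ and $A_1=A_2=1-\nu$. The combination $\bar a_2+q(1-\rho)/(1+\rho)$ differs from its static value $aq$ by $O(|p|+Vq)=O(V\Lambda')$. Since $|\lambda/2+aq|\asymp\Lambda'$, we arrive at
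\be
Q=\Big(\frac\lambda2+aq\Big)\big[1+O(V)\big],\qquad \tilde n=n+O\big(\sqrt{\Lambda/\Lambda'}\,\big).\label{unif}
\ee
In particular $Q$ has no zero. A slow tensile crack does not carry the corrugation wave assumed in \cite{BBFRR}, in line with the numerical findings of \cite{WMM}.

Eq.~(\ref{unif}) also shows that ${\cal D}=\Phi_1+O((\kappa^2+b)\Lambda)$. For $V$, $|\kappa|$ and $b$ below constants that depend only on $\nu$, we thus have $|{\cal D}|\gtrsim\Lambda$ outside two small discs around $\omega=\pm v_fq$. Inside each disc everything is analytic, and by Rouch\'e's theorem there is exactly one zero.

In the discs, $\Lambda/\Lambda'=O(V)$ and $Q\simeq-i\omega/2V$. On the real axis, $n$ is positive up to $O(V)$. Eqs.~(\ref{chi}) and (\ref{Gamma}) therefore reduce to
\be
\chi=1+O(V^{1/2}),\qquad \frac hf\simeq\mp\,2n\kappa\,\frac{V}{v_f},\qquad \Gamma_\kappa\simeq2Zn^2\kappa^2\,V|q|,\label{slowres}
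\ee
the upper sign being for the right-moving wave. Here $n$, $Z$ and $v_f$ can be taken at $V=0$.

Since $\Phi$ is exactly real, one can expand about its real zero, the remaining terms of ${\cal D}$ being $O((b+\kappa^2V)q)$. The relative error on $\Gamma$ is then $O(\kappa^2+b+V^{1/2})$, uniformly. Both zeros are damped whenever $\kappa\ne0$, and the slow crack is linearly stable.

\subsection{Faster cracks}

Since $v_f$ is a simple root lying below all the branch points, $\chi$ is a real analytic function of $V$ on $(0,c_R)$. It tends to one as $V\to0$, so {\it its zeros are isolated}. At every other speed there are just two possibilities. If $\chi>0$, Mode III damps the wave. If $\chi<0$ and $b=0$, any sufficiently small nonzero $\kappa$ makes the wave grow, at a rate proportional to $|q|$.

\section{Roughening by the coupled wave}

\subsection{The height spectrum}

We take $\eta$ and $\eta_b$ to be independent white noises in the $(x,z)$ plane, of strengths $\Delta$ and $\Delta_b$, evaluated at $z=Vt$. The waves sample the disorder at the wavevector $(q,v_fq/V)$, so this is adequate on scales larger than $\xi_0c_R/V$, where $\xi_0$ is the correlation length. In the steady state, the spectrum of $h$ along the front is, from Eq.~(\ref{resp}),
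\be
S(q)=\int\frac{d\omega}{2\pi V}\;\frac{\Delta_b|\Phi+bp|^2+\Delta\,\kappa^2q^2|n|^2}{|Q\,{\cal D}|^2}.\label{S}
\ee
Near each wave, $|{\cal D}|^2\simeq\phi'(v_f)^2[(\omega\mp v_fq)^2+\Gamma^2]$, the small real shift being absorbed in $v_f$. At the pole $\Phi+bp=O(\kappa^2)$, so the bending noise is negligible there. Provided $\Gamma>0$, the two Lorentzians give, to leading order,
\be
S_w(q)=\frac{\Delta\,\kappa^2|\Pi|^2}{V\phi'(v_f)^2\,\Gamma}=\frac{Z\Delta}{2\chi|q|}\,\frac{\Gamma_\kappa}{\Gamma_\kappa+\Gamma_0}.\label{Sw}
\ee
This is Eq.~(\ref{main}). Whenever $\chi>0$ it implies the ceiling
\be
S_w(q)\le\frac{Z\Delta}{2\chi|q|},\label{ceiling}
\ee
whatever $\kappa$ and $\Gamma_0\ge0$, with equality if $\Gamma_0=0$ and $\kappa\neq0$.

The reason is a balance of power. By Eq.~(\ref{Gamma}), the corrugation acts on the wave as a friction coefficient $\kappa^2\chi|\Pi|^2/V$. The power lost per unit length of front is therefore $\chi GV\langle(\partial_zh)^2\rangle$, which depends only on the slope of the marks left behind. The power fed into the wave by the disorder does not depend on $\kappa$. A weaker coupling merely lets the in-plane amplitude grow until the same marks are made.

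\subsection{The low velocity limit}

For slow cracks we can evaluate the whole of Eq.~(\ref{S}), using section \ref{slow}. There are three ranges of frequency.

\begin{itemize}
\item For $|\omega|<V^{1/2}q$, the kernels equal their quasi-static values (\ref{static}) up to relative errors $O(V^{1/2})$. In the variable $k_z=\omega/V$ the integrand is $O(1/(k_z^2+q^2))$. This range gives the quasi-static spectrum $S_{qs}$, with an error $O(V^{1/2}/q)$.
\item For larger $|\omega|$ outside the discs, $|{\cal D}|\gtrsim\Lambda$ and the integrand is $O(V/\omega^2)$. This range contributes $O(V^{1/2}/q)$.
\item In the discs, $|{\cal D}|\ge|{\rm Im}\,{\cal D}|$ dominates the coupling term, so $|\Phi+bp|\lesssim|{\cal D}|$ and the bending noise contributes $O(V/q)$. The term in $\Delta$ gives Eq.~(\ref{Sw}), with a relative error $O(\kappa^2+b+V^{1/2})$ and a smooth background $O(V/q)$.
\end{itemize}

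Since $b\,\Gamma_\kappa/\Gamma=O(V)$, we obtain, uniformly for small $\kappa\ne0$ and small $b\ge0$,
\be
|q|\,S(q)=|q|\,S_{qs}(q)+\frac{Z\Delta}{2}\,\frac{\Gamma_\kappa}{\Gamma_\kappa+\Gamma_0}\,\big[1+O(\kappa^2)\big]+O(V^{1/2}),\label{total}
\ee
where $|q|S_{qs}=\Delta_b/a+O(\kappa^2)$.

The quasi-static limit is thus singular. Take a material with toughness disorder only, and no other losses. Quasi-static theory predicts $|q|S=O(\kappa^2)$. The elastodynamic result as $V\to0$ is instead $Z\Delta/2+O(\kappa^2)$, which remains finite however weak the Mode III component. The price of a small $\kappa$ is a long transient: the crack must advance by $V/\Gamma_\kappa\sim1/(\kappa^2|q|)$ before the steady state is reached.

\subsection{Height correlations}

Let $\chi>0$ and $b=b_0+b_1|q|$, so that $\Gamma=\epsilon|q|+Dq^2$ with $\epsilon\ge\epsilon_\kappa$. Each wave carries half of $S_w$ and decorrelates as $e^{-\Gamma|t|\mp iv_fqt}$. Their contribution to the mean square height difference at separation $(r_x,r_z)$ is
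\be
B_w=\frac{Z\Delta\epsilon_\kappa}{2\pi\chi}\sum_\pm\int_0^\infty\!dq\;
\frac{1-e^{-\Gamma|r_z|/V}\cos q(r_x\pm v_fr_z/V)}{q\,(\epsilon+Dq)} .\label{B}
\ee
Along the front this takes the scaling form
\be
B_w(r_x,0)=\frac{Z\Delta}{\pi\chi}\,\frac{\epsilon_\kappa}{\epsilon}\,F\Big(\frac{|r_x|}{r_*}\Big),\qquad
r_*=\frac D\epsilon,\qquad F(u)=\int_0^\infty\frac{1-\cos ut}{t(1+t)}\,dt .
\ee
One has $F\simeq\pi u/2$ for $u\ll1$, and $F\simeq\ln u+\gamma_E$ for $u\gg1$, where $\gamma_E$ is Euler's constant. Below $r_*$ we therefore find $\zeta=1/2$, with
\be
B_w\simeq\frac{Z\Delta\epsilon_\kappa}{2\chi D}\,|r_x|\;\simeq\;Z^2n^2\kappa^2\,\Delta\,\frac{V|r_x|}{D},\label{half}
\ee
the last form being for slow cracks.

Eq.~(\ref{half}) differs from Eq.~(\ref{old}) by a factor of order $\kappa^2V^2/c_s^2$. It vanishes at low speed instead of diverging. Moreover the power law stops at $r_*\le D/\epsilon_\kappa$, by which point $B_w$ has grown at most to order $\Delta$. Reducing $\kappa$ can lengthen the scaling range, but it cannot raise the roughness reached at its end.

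In the same regime, Eq.~(\ref{B}) gives $B_w\propto|r_x+v_fr_z/V|+|r_x-v_fr_z/V|$. Along a direction of propagation one term is replaced by a smaller one, of order $\sqrt{D|r_z|/V}$, which is the origin of the exponent $1/4$ reported in \cite{BBFRR}. The other family of waves still dominates there. These directions thus show up as kinks in $B_w$, and the exponent remains $1/2$.

\section{Comparison with simulations and experiments}

In the simulations of \cite{DLB}, at $V=0.4\,c_s$ and $3\%$ mode mixity, the two waves had out-of-plane components of opposite signs. These were about an order of magnitude smaller than the in-plane ones and varied systematically with the mixity. Eq.~(\ref{slowres}) explains the signs and makes the amplitude linear in $\kappa$. Extrapolated to this speed, with $n$ of order one, it gives a ratio $|h/f|$ of a few percent. It also gives $\Gamma_\kappa/\omega$ of order $10^{-3}$ or less, consistent with the persistence of the waves.

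For measured surfaces, cutting off the ceiling (\ref{ceiling}) at $q\sim1/\xi_0$ gives
\be
\delta h^2\le\frac{Z\Delta}{\pi\chi}\Big[\ln\frac r{\xi_0}+O(1)\Big].
\ee
We use the strong disorder estimate $\Delta\sim\xi_0^2$ and the data quoted in \cite{BBFRR}, with $\chi\simeq1$ and $Z<1$. For the Ti$_3$Al alloy, $\xi_0=10$ nm and $r=10\,\mu$m give $\delta h\lesssim15$ nm, against an observed $0.5\,\mu$m. For glass, $\xi_0=1$ nm and $r=10$ nm give $\delta h\lesssim1$ nm, against $2$ nm. The second comparison is inconclusive. In the first, the waves fall short by a factor of about thirty, and no choice of $D$ can make up the difference. Both are only order of magnitude comparisons, since such strong disorder stretches any linear theory.

\section{Physical discussion}

\subsection{Ways around the ceiling}

Within the linear theory, this wave can produce a large roughness only near the edge of an instability. One possibility is that $\chi$ changes sign at some speed, in which case the ceiling diverges as that speed is approached. Whether it does can be decided by evaluating Eq.~(\ref{chi}) numerically, which we have not done. Another is a velocity weakening fracture energy, $b_0<0$, that nearly cancels $\epsilon_\kappa$. Either requires tuning.

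At high speeds $Q$ may also have weakly damped zeros of its own \cite{WMM,AABK}. Their contribution is contained in Eq.~(\ref{S}) but is not covered by the bound (\ref{ceiling}).

\subsection{Non-linearities and growth laws}

Linearization requires $|\partial_tf|\ll V$. The in-plane amplitude is larger than $h$ by a factor $1/|\kappa\Pi|$, so this condition becomes more severe as $\kappa$ and $V$ decrease. In Eq.~(\ref{total}) the limit of weak disorder is therefore taken first, and our results say nothing about depinning. We have also assumed local symmetry and a fracture energy independent of the mode mixity. Eqs.~(\ref{KI}) and (\ref{KII}) do not depend on these assumptions and can be used with other growth laws.

\section{Conclusion}

Crack front waves can give a fracture surface the exponent $\zeta=1/2$, through the corrugation that a Mode III component attaches to the planar wave. The amplitude and range of this regime follow from elastodynamics once the diffusion constant is given. The same corrugation damps the wave, however. For slow cracks, and at any speed for which $\chi>0$, the resulting roughness is at most logarithmic, with an amplitude set by the toughness disorder. An observed $\zeta\simeq0.5$ regime that extends to heights much larger than $\sqrt\Delta$ thus calls for non-linear effects, a nearly unstable front, or another mechanism altogether.

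\begin{thebibliography}{99}

\bibitem{AABK} M. Adda-Bedia, R. E. Arias, E. Bouchbinder, E. Katzav, {\it Dynamic stability of crack fronts: out-of-plane corrugations}, Phys. Rev. Lett. {\bf 110} (2013) 014302.

\bibitem{BBFRR} E. Bouchaud, J.-P. Bouchaud, D. S. Fisher, S. Ramanathan, J. R. Rice, {\it Can crack front waves explain the roughness of cracks?}, J. Mech. Phys. Solids {\bf 50} (2002) 1703; cond-mat/0108261.

\bibitem{Daguier} P. Daguier, B. Nghiem, E. Bouchaud, F. Creuzet, {\it Pinning and depinning of crack fronts in heterogeneous materials}, Phys. Rev. Lett. {\bf 78} (1997) 1062.

\bibitem{DLB} S. Das, Y. Lubomirsky, E. Bouchbinder, {\it The dynamics of crack front waves in 3D material failure}, arXiv:2306.17763 (2023).

\bibitem{Freund} L. B. Freund, {\it Dynamic Fracture Mechanics}, Cambridge University Press, 1990.

\bibitem{GR} H. Gao, J. R. Rice, {\it Shear stress intensity factors for a planar crack with slightly curved front}, J. Appl. Mech. {\bf 53} (1986) 774.

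\bibitem{LB} H. Larralde, R. C. Ball, {\it The shape of slowly growing cracks}, Europhys. Lett. {\bf 30} (1995) 87.

\bibitem{LKL} J.-B. Leblond, A. Karma, V. Lazarus, {\it Theoretical analysis of crack front instability in mode I+III}, J. Mech. Phys. Solids {\bf 59} (2011) 1872.

\bibitem{LL} J.-B. Leblond, V. Lazarus, {\it On the strong influence of imperfections upon the quick deviation of a mode I+III crack from coplanarity}, J. Mech. Mater. Struct. {\bf 10} (2015) 299.

\bibitem{LP} J.-B. Leblond, L. Ponson, {\it Out-of-plane deviation of a mode I+III crack encountering a tougher obstacle}, C. R. M\'ecanique {\bf 344} (2016) 521.

\bibitem{MR} J. W. Morrissey, J. R. Rice, {\it Crack front waves}, J. Mech. Phys. Solids {\bf 46} (1998) 467.

\bibitem{MGW} A. B. Movchan, H. Gao, J. R. Willis, {\it On perturbations of plane cracks}, Int. J. Solids Struct. {\bf 35} (1998) 3419.

\bibitem{MW} A. B. Movchan, J. R. Willis, {\it Dynamic weight functions for a moving crack. II. Shear loading}, J. Mech. Phys. Solids {\bf 43} (1995) 1369.

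\bibitem{REF} S. Ramanathan, D. Erta\c s, D. S. Fisher, {\it Quasi-static crack propagation in heterogeneous media}, Phys. Rev. Lett. {\bf 79} (1997) 873.

\bibitem{RF} S. Ramanathan, D. S. Fisher, {\it Dynamics and instabilities of planar tensile cracks in heterogeneous media}, Phys. Rev. Lett. {\bf 79} (1997) 877.

\bibitem{WM} J. R. Willis, A. B. Movchan, {\it Three-dimensional dynamic perturbation of a propagating crack}, J. Mech. Phys. Solids {\bf 45} (1997) 591.

\bibitem{WMM} J. R. Willis, N. V. Movchan, A. B. Movchan, {\it Corrugation crack front waves}, arXiv:1206.0870 (2012).

\end{thebibliography}
\end{document}
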